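\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\wF}{\widetilde F}
\newcommand{\wFF}{\widetilde{\mathbb F}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
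\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\dg}{{\rm diag}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Symplectic leaves and products of flag varieties]
{On the symplectic leaves of Belavin--Drinfeld Poisson structures related to products of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Mouquin determined the torus orbits of symplectic leaves in four series of Poisson manifolds built from the flag variety of a complex semi-simple Lie group and the standard $r$-matrix. We determine the symplectic leaves themselves. For every member of the four series that has a flag variety as a factor, we do so for an arbitrary Belavin--Drinfeld $r$-matrix. Each manifold is partitioned into varieties of chains of flags, on which the leaves are the fibres of a period map onto an explicit quotient of the Cartan subalgebra. For the standard $r$-matrix this gives the subgroup of the maximal torus $T$ that preserves a leaf, and all the Casimir functions, on every $T$-leaf, and in particular on every open Richardson variety.
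\end{abstract}
\maketitle

\section{Introduction and statements of results}

\subsection{Introduction}
Let a torus $\T$ act on a complex Poisson manifold by Poisson automorphisms. The union $L$ of the translates of a symplectic leaf $\Sigma$ is called a {\it $\T$-leaf}. The symplectic leaves in $L$ are parametrized by $\T/\T_L$, where $\T_L=\{t\in\T: t\Sigma=\Sigma\}$. We call $\T_L$ the {\it isotropy group} of $L$. Its Lie algebra, the {\it leaf stabilizer}, can be computed at one point of $L$. The group itself is a global invariant, since it depends on how the level sets of Casimir functions break into connected components.

For a connected complex semi-simple Lie group $G$ with maximal torus $T$ and the standard $r$-matrix, Lu and Mouquin \cite{LM1,LM2} introduced four series of Poisson manifolds
\begin{equation}\label{series}
F_n,\qquad \FF_n,\qquad \wF_n,\qquad \wFF_n,\qquad n\ge1,
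\end{equation}
beginning with $G/B$, the double flag variety, $G$, and the double $G\times G$. Their main results \cite[Theorems 1.1--1.4]{LM2} give the $T$-leaves and the leaf stabilizers. For $G/B$ the $T$-leaves are the open Richardson varieties, as shown earlier by Goodearl and Yakimov \cite{GY}.

Less is known about the individual leaves. Kogan and Zelevinsky \cite{KZ} found them for $G$. Lu, Mouquin and Yu \cite[Appendix D]{LMY} extended this to $\wF_n$, to generalized double Bruhat cells, and to the $T$-extension of an open subset of $F_n$. For open Richardson varieties, Yakimov \cite{Y2} computed the transcendence degree of the field of Casimir functions. For the other $r$-matrices in the classification of Belavin and Drinfeld \cite{BD}, Yakimov \cite{Y1} described the leaves of $G$ through double cosets of the dual group. Lu and Yakimov \cite{LY1} partitioned the variety of Lagrangian subalgebras, which contains the double flag variety, into connected regular Poisson submanifolds and computed their ranks.

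In this paper we strengthen \cite[Theorems 1.1--1.4]{LM2} in two ways. We classify the symplectic leaves, and we allow any Belavin--Drinfeld $r$-matrix. Both steps bring new features. Two open Richardson varieties with the same leaf stabilizer can have different isotropy groups (Example \ref{ex-SL4}), and for a non-standard $r$-matrix a flag variety can have uncountably many torus orbits of leaves (Example \ref{ex-CG}).

The only members of \eqref{series} that we do not treat are the groups $\wF_1=G$ and $\wFF_1=G\times G$ when the Belavin--Drinfeld triple is non-trivial; for $G$ see \cite{Y1}. We also treat products of partial flag varieties, provided that the triple is trivial or that one factor is a full flag variety.

\subsection{Belavin--Drinfeld Poisson structures related to flag varieties}\label{ss-setup}
Fix a non-degenerate invariant symmetric form $\langle\,,\rangle$ on the Lie algebra $\g$ of $G$, and opposite Borel subgroups $B,B_-$ with $B\cap B_-=T$. Let $\h$ be the Lie algebra of $T$, $\Gamma$ the set of simple roots, $W$ the Weyl group, and $\B=G/B$. Further notation is listed in \S\ref{ss-notation}.

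A {\it Belavin--Drinfeld triple} is an isometric bijection $\tau:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$ such that no non-empty subset of $\Gamma_1$ is $\tau$-stable. Extend $\tau$ to isomorphisms $\g_{\Gamma_1}\to\g_{\Gamma_2}$ and $W_{\Gamma_1}\to W_{\Gamma_2}$. Let $\rho_\pm\in{\rm End}(\h)$ satisfy
\[
\rho_+-\rho_-=1,\qquad \rho_+^*=-\rho_-,\qquad
\rho_+(\alpha^\vee-\tau\alpha^\vee)=\alpha^\vee\quad(\alpha\in\Gamma_1).
\]
In $\fd=\g\oplus\g$, put
\[
\fk=(\fu_{\Gamma_1}\oplus\fu^-_{\Gamma_2})+\{(x,\tau x):x\in\g_{\Gamma_1}\},\qquad
V=\{(\rho_+x,\rho_-x):x\in\h\}.
\]
For $r=\sum_i x_i\otimes y_i\in\g\otimes\g$, write $r_+(\xi)=\sum_i\langle\xi,x_i\rangle y_i$ and $r_-(\xi)=-\sum_i\langle\xi,y_i\rangle x_i$. By \cite{BD} (see also \cite[\S3.1]{Y1}), there is a unique quasitriangular $r$-matrix with $r_+-r_-=1$ such that
\[
\fl_r:=\{(r_+\xi,r_-\xi):\xi\in\g\}=\fk+V,
\]
and for simple $\g$ every factorizable quasitriangular $r$-matrix arises in this way. We fix such an $r$. Then $\fl_r$ is a Lie subalgebra of $\fd$ complementary to $\g_\dg$. The {\it standard} $r$-matrix has $\Gamma_1=\emptyset$ and $\rho_\pm=\pm\frac12$. In general $r$ is fixed by the subtorus $\T\subset T$ with Lie algebra
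\[
\ft=\{x\in\h:\alpha(x)=(\tau\alpha)(x)\text{ for all }\alpha\in\Gamma_1\}.
\]

Let $(\,\cdot\,)_j$ denote the embedding into the $j$-th summand of $\g^n$, and set
\begin{equation}\label{rn}
r^{[n]}=\sum_j (r_{\rm sk})_j-\sum_{j<k}\sum_i (y_i)_j\wedge(x_i)_k\in\wedge^2\g^n,
\qquad r_{\rm sk}=\tfrac12(r-r^{21}).
\end{equation}
We equip $F_n=\B^n$, and any product of $n$ partial flag varieties, with the image of $-r^{[n]}$ under the action of $\g^n$. We equip $\wF_n=\B^{n-1}\times G$ with the image of $-r^{[n]}+(r_{\rm sk})_{n+1}$, where the last two factors of $G^{n+1}$ act on $G$ by $g\mapsto g_ngg_{n+1}^{-1}$. Applying the same constructions to $D=G\times G$ and to
\begin{equation}\label{r2}
r^{(2)}=\sum_i\bigl((x_i,x_i)\otimes(y_i,0)-(y_i,y_i)\otimes(0,x_i)\bigr),
\end{equation}
the $r$-matrix of the splitting $\fd=\g_\dg+\fl_r$, gives $\FF_n=(\B^2)^n$ and $\wFF_n=(\B^2)^{n-1}\times D$. By \cite[\S5.1, \S5.3]{LM2}, these bivector fields are Poisson, and for the standard $r$-matrix they give the four series \eqref{series}. The diagonal left action of $\T$ preserves them.

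One subvariety of $\B^2$ will govern all the results. Let
\[
w_\tau=w_{\Gamma_2}w_0,\qquad B'=\dot w_\tau B\dot w_\tau^{-1},\qquad \bB=B\times B',\qquad \bT=T\times T,
\]
and identify $D/\bB$ with $\B^2$ by $(g,g')\bB\mapsto(gB,g'w_\tau B)$. Let $K\subset D$ be the connected subgroup with Lie algebra $\fk$, and let $\F\subset\B^2$ be the $K$-orbit of the base point. Since $B'=(B\cap M_{\Gamma_2})\exp\fu^-_{\Gamma_2}$, the variety $\F$ is the graph of the isomorphism
\[
\tau_*:P_{\Gamma_1}/B\longrightarrow P^-_{\Gamma_2}w_\tau B/B
\]
between the flag varieties of $\g_{\Gamma_1}$ and $\g_{\Gamma_2}$. It is a point when $\Gamma_1=\emptyset$.

\subsection{The series $F_n$ and $\FF_n$}
Write $gB\xrightarrow{u}g'B$ if $g^{-1}g'\in BuB$. A {\it chain of type} $\bu=(u_1,\dots,u_k)\in W^k$ is a sequence $b_0\xrightarrow{u_1}b_1\xrightarrow{u_2}\cdots\xrightarrow{u_k}b_k$ in $\B$. Define
\[
Z_\bu=\{\text{chains $(b_0,\dots,b_k)$ of type $\bu$ with }(b_0,b_k)\in\F\}\subset F_{k+1}.
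\]
Concatenating reduced words for $u_1,\dots,u_k$ gives a word $(s_1,\dots,s_m)$ in the simple reflections, which we call a {\it word of $\bu$}. Let $\alpha_j$ be the simple root of $s_j$, and let $\beta_j=s_1\cdots s_{j-1}\alpha_j$. Call a word {\it $\tau$-full} if the product of one of its subwords is $x^{-1}\tau(x)w_\tau$ for some $x\in W_{\Gamma_1}$. Call $j$ {\it removable} if the word with $s_j$ deleted is $\tau$-full. Put
\[
\sigma=u_1\cdots u_kw_\tau^{-1},\qquad
\fs_\bu=\im(\rho_+-\sigma\rho_-),\qquad
\Lambda_\bu=\sum_{j\ {\rm removable}}\mathbb Z\beta_j^\vee .
\]
The next two theorems are proved in \S\ref{s-flags}.

\begin{theorem}\label{thA}
1) $Z_\bu\ne\emptyset$ if and only if the word of $\bu$ is $\tau$-full. Assume this. Then $Z_\bu$ is a smooth connected Poisson subvariety of $F_{k+1}$ of dimension $m-l(w_\tau)$, and its symplectic leaves have codimension $\dim\h/\fs_\bu$ in it.

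2) The symplectic leaves of $Z_\bu$ are exactly the fibres of a surjective map
\[
\chi:Z_\bu\longrightarrow\h/(\fs_\bu+\Lambda_\bu),
\]
the period map of the one-form constructed in \S\ref{ss-form}.

3) For $x\in\ft$ one has $\chi(\be(x)z)=\chi(z)+(1-\sigma)x$. Hence the $\T$-leaves of $Z_\bu$ are parametrized by $\h/(\fs_\bu+\Lambda_\bu+(1-\sigma)\ft)$, and each has isotropy group
\[
\{\be(x): x\in\ft,\ (1-\sigma)x\in\fs_\bu+\Lambda_\bu\}.
\]
\end{theorem}

\begin{theorem}\label{thB}
1) Let $Y=G/P_{J_1}\times\dots\times G/P_{J_n}$, put $J_0=\Gamma_1$, and assume that at least one of $J_0,\dots,J_n$ is empty. For $\bu\in{}^{J_0}W\times\dots\times{}^{J_n}W$, the map $Z_\bu\to Y$ that omits $b_0,b_{n+1}$ and projects $b_1,\dots,b_n$ is a $\T$-equivariant Poisson embedding. The images partition $Y$, and the symplectic leaves of $Y$ are the images of those of the $Z_\bu$. This applies to $Y=F_n$ for every $r$.

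2) The map $((b_1,b_1'),\dots,(b_n,b_n'))\mapsto(b_1,\dots,b_n,b_n',\dots,b_1')$ is a $\T$-equivariant Poisson isomorphism $\FF_n\to F_{2n}$.
\end{theorem}

\subsection{The series $\wF_n$ and $\wFF_n$}
Chains in $D/\bB$ are defined using the double cosets $\bB(u,v)\bB$. For $\bu,\bv\in W^n$ and a conjugacy class $C$ of $G$, let $Z_C^{\bu,\bv}\subset\wFF_{n+2}$ consist of all $(b_0,\dots,b_n,d)$ such that $(b_0,\dots,b_n)$ is a chain of type $((u_1,v_1),\dots,(u_n,v_n))$ and
\[
b_0\in\F,\qquad d^{-1}b_n\in\F,\qquad d_+d_-^{-1}\in C .
\]
Let $I$ be the smallest subset of $\Gamma$ containing $\Gamma_1\cup\Gamma_2$ such that $C\subset M_I$ and all $u_j,v_j$ lie in $W_I$. Define a lattice $Q_I^\vee\subset X_{I,C}\subset X$ by
\[
X_{I,C}/Q_I^\vee=\im\bigl(\pi_1(C)\to\pi_1(M_I)=X/Q_I^\vee\bigr).
\]
One has $X_{I,C}=Q_I^\vee$ if $C$ is a point, and also if $G$ is simply connected, because $\pi_1(C)$ is finite. Finally put
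\[
u=u_1\cdots u_n,\qquad v=v_1\cdots v_n,\qquad
\fs_{\bu,\bv}=\im(\rho_+v\rho_--\rho_-u\rho_+).
\]
The proof of the next theorem occupies \S\ref{s-double}.

\begin{theorem}\label{thC}
1) $Z_C^{\bu,\bv}$ is a non-empty smooth connected Poisson subvariety of dimension
\[
\sum_j\bigl(l(u_j)+l(w_\tau^{-1}v_jw_\tau)\bigr)+2l(w_{\Gamma_1})+\dim C+\dim T,
\]
and its symplectic leaves have codimension $\dim\h/\fs_{\bu,\bv}$ in it.

2) The symplectic leaves are exactly the fibres of a surjective period map
\[
\chi:Z_C^{\bu,\bv}\longrightarrow\h/(\fs_{\bu,\bv}+X+\rho_+X_{I,C}),
\]
and $\chi(\be(x)z)=\chi(z)+x$ for $x\in\ft$.

3) Assume $n\ge2$ or $\Gamma_1=\emptyset$. Omitting $b_0$ and $b_n$ embeds the $Z_C^{\bu,\bv}$ with $u_1\in{}^{\Gamma_1}W$ and $u_n\in W^{\Gamma_1}$ as Poisson subvarieties that partition $\wFF_n$. Those among them with $C=\{e\}$ and $v_1=\dots=v_{n-1}=e$ embed, by a further projection to first components, as Poisson subvarieties that partition $\wF_n$. In both cases the symplectic leaves are those of the pieces.
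\end{theorem}

\subsection{The standard $r$-matrix}
We now specialize, using the names given to the $T$-leaves in \cite{LM2}. They are recalled in \S\ref{ss-standard}, where the next theorem is proved. For $\wF_n$, and for $C=\{e\}$, the leaves were already known from \cite{KZ,LMY}.

\begin{theorem}\label{thD}
Let $r$ be standard, let $n\ge1$, and let $L$ be a $T$-leaf in one of the manifolds \eqref{series}.

1) Let $L=R^\bu_w\subset F_n$ and $\sigma=uw^{-1}$, or let $L=R_w^{\bu,\bv}\subset\FF_n$ and $\sigma=uw^{-1}v^{-1}$. Take, respectively, a word of
\begin{equation}\label{seqs}
(\bu,\,w^{-1}w_0)\qquad\text{or}\qquad(\bu,\,w^{-1}w_0,\,w_0v_n^{-1}w_0,\dots,w_0v_1^{-1}w_0).
\end{equation}
Then $T_L$ is generated by the torus $\{t\,\sigma(t):t\in T\}$ and the elements $\beta_j^\vee(-1)$, where $j$ runs over the positions omitted by at least one subword with product $w_0$.

2) If $L=R_C^{\bu,\bv}\subset\wFF_n$, then $T_L$ is generated by the torus $\{u(t)v(t)^{-1}:t\in T\}$ and $\be(\frac12X_{I,C})$. The same holds for the $T$-leaf of $\wF_n$ labelled by $(\bu,v)$, with $\bv=(e,\dots,e,v)$ and $C=\{e\}$.

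3) The symplectic leaves in $L$ are the fibres of a smooth $T$-equivariant morphism $L\to T/T_L$. The algebra of regular Casimir functions on $L$ is $\mathbb C[T/T_L]$.
\end{theorem}

\subsection{Outline of the method}
The general criterion \cite[Theorem 1.5]{LM2} is infinitesimal, so it does not see isotropy groups. It also needs an $r$-admissible pair of subgroups, and $G$ has none when $\Gamma_1\neq\emptyset$. We show instead that on each chain variety the symplectic foliation is the kernel of a closed one-form. Compactness of $\F$ provides complete flows transverse to the foliation, which reduces the classification of leaves to the computation of the periods of the form. The tools are set up in \S\S\ref{s-forms}--\ref{s-chains}, and the periods are computed in \S\S\ref{s-flags}--\ref{s-double}.

Several ingredients have known forms. For $\Gamma_1=\emptyset$, the $Z_\bu$ are braid varieties, their holonomy corresponds to the torus-valued map used in \cite{M,CGGS}, and their compactifications are the brick manifolds of Escobar \cite{E}. Twisted conjugates such as $x^{-1}\tau(x)w_\tau$ appear in the closure relations for stable pieces studied by He and by Lu and Yakimov; see \cite{LY2}.

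\subsection{Notation}\label{ss-notation}
We write $\be(x)=\exp(2\pi ix)\in T$ for $x\in\h$, and $X=\ker\be=\pi_1(T)$. The group $W$ has length function $l$ and longest element $w_0$, and $\dot w\in N_G(T)$ represents $w$. For $J\subset\Gamma$, the parabolic subgroups $P_J\supset B$ and $P_J^-\supset B_-$ have common Levi factor $M_J$, and $\fu_J,\fu_J^-$ are the nilradicals of their Lie algebras. The derived Lie algebra, coroot lattice and Weyl group of $M_J$ are $\g_J$, $Q_J^\vee$ and $W_J$, and $w_J$ is the longest element of $W_J$. The sets of minimal representatives of $W_J\backslash W$ and $W/W_J$ are ${}^JW$ and $W^J$.

Let $N$ be the unipotent radical of $B$, and $[\,\cdot\,]:B\to T$ the projection. For $b=gB$, let $\fb_b$ be the Lie algebra of $gBg^{-1}$ and $\fn_b$ its nilradical. For $x\in\fb_b$, let $[x]_b$ be the $\h$-component of $\Ad_g^{-1}x$. The same notation is used for $(D,\bB,\bT)$. Thus
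\[
[(x,y)]_f=([x]_b,\,w_\tau[y]_{b'})\qquad\text{for }f=(b,b')\in\B^2.
\]
Elements of $D$ are written $d=(d_+,d_-)$, and $q:D\to G$ is the map $q(d)=d_+^{-1}d_-$. Infinitesimal actions are denoted by a dot, and $x\wedge y=x\otimes y-y\otimes x$.

\section{Closed one-forms and leaves}\label{s-forms}

Let $Z$ be a connected complex manifold, and let $\theta$ be a closed holomorphic one-form on $Z$ with values in a finite dimensional vector space $E$. Its {\it period group} and {\it period map} are
\[
\Per(\theta)=\Bigl\{\frac1{2\pi i}\oint\theta\Bigr\}\subset E,\qquad
\chi(z)=\frac1{2\pi i}\int_{z_0}^z\theta\in E/\Per(\theta).
\]
Call $\theta$ {\it complete} if for each $\epsilon\in E$ there is a complete real $C^\infty$ vector field on $Z$ on which $\theta$ has the constant value $\epsilon$. The following is a classical argument of Ehresmann and Reeb.

\begin{lemma}\label{le-period}
If $\theta$ is complete, then $\chi$ is surjective, and its fibres are the leaves of the foliation $\ker\theta$, which has codimension $\dim E$.
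\end{lemma}

\begin{proof}
Completeness makes $\theta$ surjective at each point. Let $f$ be the primitive of $\theta$ on the universal cover $\widehat Z$ that vanishes at a point over $z_0$. Choose a real basis $\epsilon_1,\dots,\epsilon_p$ of $E$. The flows $\varphi^j_t$ of the corresponding lifted vector fields satisfy $f\circ\varphi^j_t=f+t\epsilon_j$. Hence
\[
E\times f^{-1}(0)\to\widehat Z,\qquad
\Bigl(\sum t_j\epsilon_j,\,z\Bigr)\mapsto\varphi^1_{t_1}\cdots\varphi^p_{t_p}(z)
\]
is a homeomorphism that turns $f$ into the first projection. So all fibres of $f$ are non-empty and connected. Each fibre of $\chi$ is the image of one fibre of $f$, and therefore lies in one leaf. Conversely, $\chi$ is constant on leaves.
\end{proof}

\begin{lemma}\label{le-partition}
If a Poisson manifold is partitioned into Poisson submanifolds, then its symplectic leaves are those of the pieces.
\end{lemma}

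\begin{proof}
Hamiltonian vector fields are tangent to the pieces. Each piece therefore meets a leaf in an open subset of that leaf, and leaves are connected.
\end{proof}

\section{Poisson structures defined by Belavin--Drinfeld $r$-matrices}

\subsection{Tangent spaces to the leaves}
The first lemma rewrites a computation from \cite[\S5.1]{LM2}.

\begin{lemma}\label{le-tangent}
1) The tangent space to the leaf through $(b_0,\dots,b_k)\in F_{k+1}$ consists of the vectors $(a_j\cdot b_j)_{j=0}^k$, where $a_0,\dots,a_{k+1}\in\g$ satisfy $a_{j+1}-a_j\in\fn_{b_j}$ for all $j$, and $(a_0,a_{k+1})\in\fl_r$.

2) The tangent space to the leaf through $(b_0,\dots,b_k,d)\in\wFF_{k+2}$ consists of the vectors $((a_j\cdot b_j)_{j=0}^k,\eta d)$, where $a_0,\dots,a_{k+1},\eta\in\fd$ satisfy $a_{j+1}-a_j\in\fn_{b_j}$ for all $j$, and
\begin{equation}\label{ends}
a_0\in\fl_r,\qquad a_{k+1}-\eta\in\Ad_d\fl_r,\qquad\eta\in\g_\dg+\Ad_d\g_\dg .
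\end{equation}
\end{lemma}

\begin{proof}
Identify $\g^*$ with $\g$. For $\xi=(\xi_0,\dots,\xi_p)\in\g^{p+1}$ put
\[
a_j=r_-(\xi_0+\dots+\xi_{j-1})+r_+(\xi_j+\dots+\xi_p),\qquad 0\le j\le p+1 .
\]
Then $a_j-a_{j+1}=\xi_j$, and $\xi\mapsto(a_j)$ is a bijection onto the sequences with $(a_0,a_{p+1})\in\fl_r$. By \eqref{rn}, the contraction of $\xi$ with $r^{[p+1]}$ has $j$-th component $\frac12(a_j+a_{j+1})$. Since $T_b^*\B=\fn_b$, taking $p=k$ proves 1).

For a point $(b_0,\dots,b_k,g)$ of $\wF_{k+2}$, take $p=k+1$. A covector at $g$ pulls back to the last two copies of $\g$ as $(\xi_p,-\Ad_g^{-1}\xi_p)$, with $\xi_p$ arbitrary. Put $c_\pm=r_\pm(\Ad_g^{-1}\xi_p)$. The contraction has $G$-component $\eta g$, where $\eta=\frac12(a_{k+1}+a_{k+2})-\frac12\Ad_g(c_++c_-)$. The definitions of $c_\pm$ and $\eta$ are equivalent to
\[
(c_+,c_-)\in\fl_r,\qquad \eta=a_{k+1}-\Ad_gc_+=a_{k+2}-\Ad_gc_- .
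\]
This holds for any factorizable $r$-matrix. Apply it to $(D,r^{(2)})$, for which $\fl_{r^{(2)}}=\fl_r\oplus\g_\dg$. Eliminating $a_{k+2}$ and $c_\pm$ gives \eqref{ends}.
\end{proof}

\begin{lemma}\label{le-maps}
Omitting flag factors, or projecting them to partial flag varieties, gives Poisson maps. So do the projection $\wFF_n\to\wF_n$ to first components and the map in Theorem \ref{thB}, 2).
\end{lemma}

\begin{proof}
Omitting a summand sends $r^{[n]}$ to $r^{[n-1]}$, and the first projection sends $r^{(2)}$ to $r$. For the last claim, label the two summands of the $j$-th copy of $\fd$ by $j$ and $j'$, and put $m_{ab}=\sum_i(y_i)_a\wedge(x_i)_b$. The skew part of $r^{(2)}$ in the $j$-th copy is $(r_{\rm sk})_j+(r_{\rm sk})_{j'}-m_{jj'}$. By \eqref{r2}, the mixed term for $j<k$ is $-(m_{jk}+m_{jk'}+m_{kj'}+m_{k'j'})$. The sum of all these terms is $r^{[2n]}$ for the order $1,\dots,n,n',\dots,1'$.
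\end{proof}

\subsection{The subvariety $\F$}
Let $R\subset P_{\Gamma_1}\times P^-_{\Gamma_2}$ be the group of pairs whose Levi components $m_1,m_2$ satisfy $\tau\Ad_{m_1}=\Ad_{m_2}\tau$ on $\g_{\Gamma_1}$. It is the product of $K$ and the centre of $M_{\Gamma_1}\times M_{\Gamma_2}$. So $R$ normalizes $K$ and acts transitively on $\F$, and clearly $\T_\dg\subset R$. The space $V$ is isotropic for $\langle\,,\rangle\oplus-\langle\,,\rangle$ and contains $(\alpha^\vee,\tau\alpha^\vee)$ for $\alpha\in\Gamma_1$. Hence $\alpha(x)=(\tau\alpha)(y)$ for $(x,y)\in V$, and $\fk\subset\fl_r\subset{\rm Lie}\,R$.

\begin{lemma}\label{le-F}
Let $M$ be a complex $G$-manifold and $\phi:M\to\B^2$ an equivariant holomorphic map.

1) For $f\in\F$ one has $T_f\F=\fl_r\cdot f$ and $[\fl_r\cap\fb_f]_f=V$.

2) The map $\phi$ is transversal to $\F$.

3) For each $\epsilon\in\h\oplus\h$ there are $C^\infty$ maps $\xi:\F\to\g_\dg\cong\g$ and $\ell:\F\to\fl_r$ with $\xi(f)-\ell(f)\in\fb_f$ and $[\xi(f)-\ell(f)]_f=\epsilon$. The assignment $z\mapsto\xi(\phi(z))\cdot z$ is a complete vector field on $\phi^{-1}(\F)$.
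\end{lemma}

\begin{proof}
1) The first equality follows from $\fk\subset\fl_r\subset{\rm Lie}\,R$. Since $K$ preserves $\fl_r$, the second need only be checked at the base point. There the left side is spanned by $V$ and the vectors $(\alpha^\vee,\tau\alpha^\vee)\in V$.

2) The image of $d\phi$ contains $\g_\dg\cdot f$, and $\g_\dg+\fl_r=\fd$.

3) The maps $[\,\cdot\,]_f:\fb_f\to\h\oplus\h$ form a surjection of vector bundles over $\F$. Lift $\epsilon$ to a smooth section and decompose it along $\fd=\g_\dg+\fl_r$ to obtain $\xi$ and $\ell$. The field $\xi(f)\cdot f=\ell(f)\cdot f$ is tangent to $\F$, and it is complete because $\F$ is compact. Let $f(t)$ be its integral curve through $\phi(z)$. The equation $\dot g=\xi(f(t))g$, $g(0)=e$, has a solution in $G$ for all real $t$, and $g(t)f(0)=f(t)$. Thus $g(t)z$ stays in $\phi^{-1}(\F)$ and is the required integral curve.
\end{proof}

The next lemma serves to prove connectedness; compare the connectedness of orbit intersections in \cite{LY1}.

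\begin{lemma}\label{le-R}
The map $q|_R:R\to G$ is a submersion. If $G$ is adjoint, its non-empty fibres are connected.
\end{lemma}

\begin{proof}
The map $q$ is the quotient by left translations by $G_\dg$, so the first claim follows from $\g_\dg+\fl_r=\fd$. The fibres of $q|_R$ are cosets of $R\cap G_\dg$.

Let $(g,g)\in R$, and let $P_J$ be the smallest standard parabolic subgroup containing $g$, so that $J\subset\Gamma_1$. Then $P_J$ is also the smallest one containing the Levi component $m_1$. Hence $P_{\tau(J)}$ is the smallest one containing $m_2$. But $m_2$ is a limit of $T$-conjugates of $g$, so $m_2\in P_J$. Thus $\tau(J)\subset J$, which forces $J=\emptyset$ and $g\in B$. The same argument with the $P_J^-$ and $\tau^{-1}$ gives $g\in B_-$. Therefore
\[
R\cap G_\dg\cong\{t\in T:t^\alpha=t^{\tau\alpha}\text{ for }\alpha\in\Gamma_1\}.
\]
This is connected when the simple roots are coordinates on $T$.
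\end{proof}

\section{Holonomy of chains}\label{s-chains}

This section is written for $(G,B)$ and applies equally to $(D,\bB)$. Define $\nu:G\to N_G(T)$ by $g\in N\nu(g)N$. It is a morphism on each Bruhat cell. It satisfies $\nu(cgc')=[c]\nu(g)[c']$ for $c,c'\in B$, and $\nu(gg')=\nu(g)\nu(g')$ for $g\in BwB$ and $g'\in Bw'B$ with $l(ww')=l(w)+l(w')$.

A {\it framed chain} is a chain $(b_0,\dots,b_k)$ of type $\bu$ together with $y_0,y_k\in G$ such that $b_0=y_0B$ and $b_k=y_kB$. Choose any $y_j$ with $b_j=y_jB$ for $0<j<k$, and define the {\it holonomy} $h\in T$ by
\begin{equation}\label{hol}
\nu(y_0^{-1}y_1)\,\nu(y_1^{-1}y_2)\cdots\nu(y_{k-1}^{-1}y_k)=h\,\dot u_1\cdots\dot u_k .
\end{equation}
It does not depend on these choices, and it is a morphism on the variety of framed chains.

Each pair $(b_{j-1},b_j)$ ranges over one $G$-orbit. So every tangent vector to the variety of framed chains is {\it represented} by a sequence $a=(a_0,\dots,a_{k+1})$ in $\g$, in the sense that
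\[
\dot y_0=a_0y_0,\qquad(\dot b_{j-1},\dot b_j)=a_j\cdot(b_{j-1},b_j),\qquad\dot y_k=a_{k+1}y_k .
\]
A sequence represents a tangent vector exactly when
\begin{equation}\label{compat}
a_{j+1}-a_j\in\fb_{b_j},\qquad0\le j\le k.
\end{equation}
For such a sequence put
\[
\Theta(a)=\sum_{j=0}^ku_1\cdots u_j\,[a_{j+1}-a_j]_{b_j}\in\h .
\]

\begin{lemma}\label{le-hol}
1) The value of $h^{-1}dh$ on the vector represented by $a$ is $\Theta(a)$.

2) If $a_j\cdot b_j=0$ for $0\le j\le k$, then $\Theta(a)=u_1\cdots u_k[a_{k+1}]_{b_k}-[a_0]_{b_0}$.

3) If $\Theta(a)=0$, then $a_1,\dots,a_k$ can be changed, without changing the vector, so that $a_{j+1}-a_j\in\fn_{b_j}$ for all $j$.
\end{lemma}

\begin{proof}
1) Along a curve with the given velocity, write $(b_{j-1},b_j)=g_j(B,u_jB)$ for $1\le j\le k$, with $\dot g_j=a_jg_j$ at time $0$. Put $g_0=y_0$, $\dot u_0=e$ and $g_{k+1}=y_k$. Then $c_j=(g_j\dot u_j)^{-1}g_{j+1}$ lies in $B$, and the left side of \eqref{hol} equals $[c_0]\dot u_1[c_1]\cdots\dot u_k[c_k]$. The logarithmic derivative of $[c_j]$ is $[a_{j+1}-a_j]_{b_j}$.

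2) For $x\in\fb_{b_{j-1}}\cap\fb_{b_j}$ one has $[x]_{b_{j-1}}=u_j[x]_{b_j}$, so the sum telescopes.

3) The map $[\,\cdot\,]_{b_{j-1}}:\fb_{b_{j-1}}\cap\fb_{b_j}\to\h$ is onto. For $j=1,\dots,k$ in turn, add an element of this intersection to $a_j$ so that $[a_j-a_{j-1}]_{b_{j-1}}=0$. By 1), $\Theta(a)$ is still zero, so its last term vanishes too.
\end{proof}

\section{Products of flag varieties}\label{s-flags}

\subsection{A compactification}
Let $(s_1,\dots,s_m)$ be a word of $\bu$. Omitting intermediate flags identifies $Z_{(s_1,\dots,s_m)}$ with $Z_\bu$, and preserves holonomy up to a constant factor. Let $\overline Z$ be the projective variety of all $(b_0,\dots,b_m)$ with $(b_0,b_m)\in\F$ such that, for each $j$, either $b_{j-1}\xrightarrow{s_j}b_j$ or $b_{j-1}=b_j$. Let $\Delta_j\subset\overline Z$ be the locus $b_{j-1}=b_j$. It is the variety $\overline Z$ of the word with $s_j$ deleted, and $Z_\bu=\overline Z\setminus\bigcup_j\Delta_j$.

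\begin{proposition}\label{pr-compact}
$\overline Z\neq\emptyset$ if and only if the word is $\tau$-full. In that case $\overline Z$ is smooth, connected and simply connected, of dimension $m-l(w_\tau)$. The locus $\Delta_j$ is a smooth connected divisor if $j$ is removable, and is empty otherwise.
\end{proposition}

\begin{proof}
We may assume that $G$ is adjoint. Without the condition on $(b_0,b_m)$, we would have a smooth $G$-variety of dimension $l(w_0)+m$, in which the loci $b_{j-1}=b_j$ are smooth invariant divisors. The codimension of $\F$ in $\B^2$ is $l(w_0)+l(w_\tau)$. By Lemma \ref{le-F}, 2), $\overline Z$ is smooth of the stated pure dimension, and each $\Delta_j$ is cut out transversally.

The sum of the positive coroots takes the value $2$ on every simple root, so it is a regular cocharacter of $\T$. Its fixed points in $\overline Z$ are sequences of $T$-fixed flags, and there are finitely many. The end pair of such a sequence is $(xB,\tau(x)w_\tau B)$ with $x\in W_{\Gamma_1}$. The steps with $b_{j-1}\ne b_j$ then form a subword with product $x^{-1}\tau(x)w_\tau$, and every such subword gives a fixed point. Since a non-empty projective $\mathbb C^*$-variety has a fixed point, the first claim follows.

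For connectedness, let $\overline\X=P_{\{\alpha_1\}}\times_B\dots\times_BP_{\{\alpha_m\}}$, with product map $\mu:\overline\X\to G$, and let
\[
S=\{(x,\kappa)\in\overline\X\times R:\ \mu(x)=q(\kappa)\dot w_\tau\}.
\]
The map $([g_1,\dots,g_m],\kappa)\mapsto(\kappa_+g_1\cdots g_jB)_{j=0}^m$ sends $S$ onto $\overline Z$. By Lemma \ref{le-R}, $S\to\overline\X$ is a submersion with connected fibres onto a Zariski open subset of an irreducible variety. Hence $S$ and $\overline Z$ are connected.

A smooth connected projective $\mathbb C^*$-variety with finitely many fixed points contains an affine space as a dense Zariski open subset \cite{BB}. So $\overline Z$ is simply connected. The claims on $\Delta_j$ follow by applying the above to the shorter word.
\end{proof}

\subsection{The one-form}\label{ss-form}
Assume $Z_\bu\ne\emptyset$. By Lemma \ref{le-F}, the tangent vectors to $Z_\bu$ are the vectors $(a_j\cdot b_j)_j$, where $a$ satisfies \eqref{compat} and $(a_0,a_{k+1})\in\fl_r$. On the sequences that give the zero vector, $\Theta$ takes exactly the values
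\[
\sigma\rho_-x-\rho_+x,\qquad x\in\h,
\]
by Lemma \ref{le-hol}, 2) and Lemma \ref{le-F}, 1). Therefore
\[
\theta=\Theta\bmod\fs_\bu
\]
is a well-defined one-form on $Z_\bu$ with values in $\h/\fs_\bu$.

Consider the bundle over $Z_\bu$ of all $\kappa\in K$ with $\kappa\bB=(b_0,b_k)$, and frame the chain by $y_0=\kappa_+$ and $y_k=\kappa_-\dot w_\tau$. By Lemma \ref{le-hol}, 1), $\theta$ pulls back to $h^{-1}dh\bmod\fs_\bu$. Hence $\theta$ is holomorphic and closed.

\begin{lemma}\label{le-theta}
The form $\theta$ is complete, and its kernel at each point is the tangent space to the symplectic leaf of $F_{k+1}$. For $x\in\ft$ one has $\theta(x\cdot z)=(1-\sigma)x$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{le-F}, 3) to the variety of all chains of type $\bu$, with $\phi=(b_0,b_k)$ and $\epsilon=(\epsilon_+,0)$. The resulting complete vector field is represented by $(\ell_+,\xi,\dots,\xi,\ell_-)$, and on this sequence $\Theta=\epsilon_+$.

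A vector lies in $\ker\theta$ exactly when it has a representative with $\Theta=0$. By Lemma \ref{le-hol}, 3), these are the vectors described in Lemma \ref{le-tangent}, 1).

Finally, lift the action of $t\in\T$ to frames by $\kappa\mapsto(t,t)\kappa(t,t)^{-1}$. Then $y_0$ becomes $ty_0t^{-1}$, and $y_k$ becomes $ty_k\,w_\tau^{-1}(t)^{-1}$. By \eqref{hol}, $h$ is multiplied by $t\,\sigma(t)^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}
By Proposition \ref{pr-compact} and Lemmas \ref{le-period} and \ref{le-theta}, it remains to show that $\Per(\theta)$ is the image of $\Lambda_\bu$.

Since $\overline Z$ is smooth and simply connected, $H_1(Z_\bu,\mathbb Z)$ is generated by small loops around the divisors $\Delta_j$ with $j$ removable. Take a small disc transversal to $\Delta_j$ at a general point, which lies on no other $\Delta_i$. Choose $\kappa$ and all the $y_i$ holomorphically on the disc. For $i\neq j$, the factor $\nu(y_{i-1}^{-1}y_i)$ is holomorphic on the whole disc. For $i=j$ we can write $y_{j-1}^{-1}y_j=x_{-\alpha_j}(\zeta)c$, where $x_{-\alpha_j}$ is the root subgroup, $c$ is holomorphic with values in $B$, and $\zeta$ is a coordinate on the disc vanishing at its centre. The identity
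\[
\begin{pmatrix}1&0\\ \zeta&1\end{pmatrix}=
\begin{pmatrix}1&\zeta^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}0&-\zeta^{-1}\\ \zeta&0\end{pmatrix}
\begin{pmatrix}1&\zeta^{-1}\\0&1\end{pmatrix}
\]
gives $\nu(y_{j-1}^{-1}y_j)=\alpha_j^\vee(\zeta)^{-1}\dot s_j[c]$. So $h$ is $\beta_j^\vee(\zeta)^{-1}$ times a holomorphic map from the disc to $T$. The period of the loop is therefore $-\beta_j^\vee$. \qed

\subsection{Proof of Theorem \ref{thB}}\label{ss-proj}
Part 2) is contained in Lemma \ref{le-maps}. For 1) we use Tits' projection. For $p\in G/P_J$ and $b'\in\B$, exactly one flag $b$ over $p$ satisfies $b\xrightarrow{u}b'$ with $u\in{}^JW$; write $b=\pr_p(b')$. The element $u$ labels the $G$-orbit of $(p,b')$. On each orbit $\pr$ is equivariant, and hence a morphism.

Let $p_0$ be the base point of $G/P_{\Gamma_1}$. The preimages of $(p_1,\dots,p_n)\in Y$ in the union of the $Z_\bu$ in question are the solutions of
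\[
b_j=\pr_{p_j}(b_{j+1})\quad(0\le j\le n),\qquad b_{n+1}=\tau_*(b_0).
\]
If $J_i=\emptyset$, the $i$-th equation reads $b_i=p_i$. The others then determine, in this order,
\[
b_{i-1},\dots,b_0,\ b_{n+1},\ b_n,\dots,b_{i+1}.
\]
So there is exactly one solution. Fixing $\bu$ imposes a locally closed condition at each step, under which that step is a morphism. Thus each $Z_\bu\to Y$ is an embedding, and the images partition $Y$. Lemmas \ref{le-maps} and \ref{le-partition} finish the proof. \qed

\section{Chains associated to conjugacy classes}\label{s-double}

Throughout this section $Z=Z_C^{\bu,\bv}$, and holonomy takes values in $\bT$.

\subsection{The one-form}\label{ss-form2}
Dropping the condition $b_0\in\F$ from the definition of $Z$ gives a smooth $G$-variety $M$, and $Z=\phi^{-1}(\F)$ for $\phi=b_0$. Choosing $d$, then $b_n\in d\F$, and then $b_{n-1},\dots,b_0$, one finds
\[
\dim M=\dim G+\dim C+l(w_{\Gamma_1})+\sum_j\bigl(l(u_j)+l(w_\tau^{-1}v_jw_\tau)\bigr).
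\]
By Lemma \ref{le-F}, $Z$ is smooth of the dimension stated in Theorem \ref{thC}. Its tangent vectors are the $((a_j\cdot b_j)_j,\eta d)$ satisfying \eqref{compat} and \eqref{ends}, with $k=n$.

On representatives of the zero vector, $\Theta$ ranges over $V+(u,v)V$, by Lemma \ref{le-hol}, 2) and Lemma \ref{le-F}, 1). The map
\[
\varpi:\h\oplus\h\to\h,\qquad\varpi(x,y)=\rho_+y-\rho_-x=x+\rho_+(y-x)
\]
is onto, has kernel $V$, and sends $(u,v)V$ onto $\fs_{\bu,\bv}$. Hence
\[
\theta=\varpi(\Theta)\bmod\fs_{\bu,\bv}
\]
is a well-defined one-form on $Z$. Its kernel is the tangent space to the symplectic leaf, by Lemma \ref{le-hol}, 3) and Lemma \ref{le-tangent}, 2). It is complete, because the vector field of Lemma \ref{le-F}, 3) is represented by $a=(\ell,\xi,\dots,\xi)$ and $\eta=\xi$, for which $\Theta=\epsilon$.

Let $\widetilde Z$ be the set of $(z,\kappa,\kappa')\in Z\times K\times K$ with $\kappa\bB=b_0$ and $d\kappa'\bB=b_n$. It is a principal $(K\cap\bB)^2$-bundle over $Z$. With the frames $y_0=\kappa$ and $y_n=d\kappa'$, the form $\theta$ pulls back to $\varpi(h^{-1}dh)\bmod\fs_{\bu,\bv}$, so it is holomorphic and closed. Lift the action of $t\in\T$ by conjugating $\kappa$ and fixing $\kappa'$. This multiplies $h$ by $(t,t)$, so $\theta(x\cdot z)=x$ for $x\in\ft$.

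\subsection{Connectedness}
Let $\X$ be the variety of framed chains of the given type with $y_0=e$, and write $\mu=y_n:\X\to D$. The group $\bB$ acts on $\X$ by translating the $b_j$ and $y_n$, and $h(\delta x)=[\delta]h(x)$ for $\delta\in\bB$. Thus $\X\cong\bT\times h^{-1}(e)$. By the Bruhat decomposition, $h^{-1}(e)$ is an affine space. Put
\[
\Y=\X\times K\times C,\qquad
\psi:\Y\to G,\quad\psi(x,\kappa',c)=c^{-1}\mu(x)_+\,q(\kappa')\,\mu(x)_-^{-1}.
\]
Then
\begin{equation}\label{fibreprod}
\widetilde Z\cong\{(\kappa,y)\in K\times\Y:\ q(\kappa)=\psi(y)\}.
\end{equation}
Here the chain is that of $x$ translated by $\kappa$, and
\begin{equation}\label{dc}
d=\kappa\,\mu(x)\,\kappa'^{-1},\qquad d_+d_-^{-1}=\kappa_+c\,\kappa_+^{-1}.
\end{equation}

The map $\psi$ is equivariant for the actions of $\bB$ given by
\[
\delta\cdot(x,\kappa',c)=(\delta x,\kappa',\delta_+c\delta_+^{-1}),\qquad\delta\cdot g=\delta_+g\delta_-^{-1}.
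\]
The $\bB$-orbits in $G$ are the sets $BwB_-\dot w_{\Gamma_2}$. Let $O=BB_-\dot w_{\Gamma_2}$ be the open one. The stabilizer of any point of $O$ is $\bB$-conjugate to the torus
\begin{equation}\label{stab}
\{(w_{\Gamma_2}(t),t):t\in T\}.
\end{equation}

Since $\Ad_\kappa(\fk+V)=\fl_r$ for $\kappa\in K$, the map $K\times\bT\to G$, $(\kappa,t)\mapsto q(\kappa t)$, is a submersion. This has two consequences. First, $\U_0=Bq(K)B'$ is open, so it contains $O$, and $q(K)$ meets $O$. Second, $\psi$ is a submersion, as one sees by varying $\kappa'$ and multiplying $y_n$ on the right by $\bT$.

\begin{lemma}\label{le-conn}
$\widetilde Z$ and $Z$ are non-empty and connected.
\end{lemma}

\begin{proof}
The set $\psi^{-1}(O)$ is non-empty and Zariski open in the irreducible variety $\Y$. It is a homogeneous bundle over $O$, and the stabilizer \eqref{stab} is connected. So all fibres of $\psi$ over $O$ are non-empty and connected. By \eqref{fibreprod}, $\widetilde Z\to K$ is a submersion with non-empty connected fibres over the dense Zariski open set $K\cap q^{-1}(O)$. The preimage of this set is connected and dense in $\widetilde Z$.
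\end{proof}

\subsection{The periods}
\begin{lemma}\label{le-image}
For every $\alpha\in I$, the image of $\psi$ contains $\dot s_\alpha\dot w_{\Gamma_2}$.
\end{lemma}

\begin{proof}
The image $\U$ is open and $\bB$-stable. So $\U\dot w_{\Gamma_2}^{-1}=\bigcup_{w\in\mathcal I}BwB_-$ for a lower set $\mathcal I$ in the Bruhat order. Let $J=\{\alpha\in\Gamma:s_\alpha\in\mathcal I\}$, so that $\mathcal I\subset W_J$. We must show that $I\subset J$.

We have $\U=C^{-1}A_+\U_0A_-^{-1}$, where $A_+=Bu_1B\cdots u_nB$ and $A_-=B'v_1B'\cdots v_nB'$. As $\U_0$ is open, we may replace $A_\pm$ by their closures. These contain $e$, and they contain every $\dot u_j$ and every $\dot v_j$ respectively. Since $C^{-1}$ meets $B$, it follows that $\U$ contains
\[
\U_0,\qquad\dot u_j\U_0,\qquad\U_0\dot v_j^{-1},\qquad C^{-1}\U_0 .
\]
Now $q(K)$ contains $e$ and a representative of $w_{\Gamma_1}w_{\Gamma_2}$. Hence $w_{\Gamma_2},w_{\Gamma_1}\in\mathcal I$, and $\Gamma_1\cup\Gamma_2\subset J$. Also $\dot w_{\Gamma_2}\in O\subset\U_0$. This puts $u_j$ and $w_{\Gamma_2}v_j^{-1}w_{\Gamma_2}$ in $\mathcal I$, so $u_j,v_j\in W_J$. It also gives $C^{-1}\subset P_JP_J^-$.

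It remains to see that $C\subset M_J$. Take an irreducible $G$-module with a lowest weight vector $\omega$ whose line has stabilizer $P_J^-$. Let $\omega^*$ be the highest weight vector of the dual module with $\langle\omega^*,\omega\rangle=1$; its line has stabilizer $P_J$. For $c\in C^{-1}$, the regular function $g\mapsto\langle g\omega^*,cg\omega\rangle$ has no zero, because $g^{-1}cg\in P_JP_J^-$. As $G$ is connected and semi-simple, this function is a constant $\lambda$. So $\langle g_1\omega^*,(c-\lambda)g_2\omega\rangle$ vanishes on the dense $G$-orbit in $G/P_J\times G/P_J^-$, and therefore for all $g_1,g_2$. Thus $c$ acts by the scalar $\lambda$, and $c\in P_J\cap P_J^-=M_J$.
\end{proof}

Call a loop in $\widetilde Z$ {\it normalized} if its components $\kappa$ and $\kappa'$ are contractible in $K$. Since $\F=K/(K\cap\bB)$ is simply connected, $K\cap\bB$ is connected and $\pi_1(K\cap\bB)\to\pi_1(K)$ is onto. Hence every loop in $Z$ has a normalized lift. Let $\Lambda\subset X\oplus X=\pi_1(\bT)$ be the group of classes of $h$ along normalized loops. Then $\Per(\theta)$ is the image of $\varpi(\Lambda)$.

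\begin{proposition}\label{pr-lattice}
$\Lambda=\{(x,y)\in X\oplus X:\ x-y\in X_{I,C}\}$.
\end{proposition}

\begin{proof}
Consider a normalized loop along which $h$ has class $(x,y)$. The loops $\kappa$, $\kappa'$ and $\mu$ lie in $P_I\times P_I^-$, whose fundamental group is $(X/Q_I^\vee)^2$. Because $h^{-1}(e)\subset\X$ is contractible, $\mu$ has class $(x,y)$ there, and by \eqref{dc} so does $d$. Since $d_+d_-^{-1}\in C\subset M_I$, both $d_+$ and $d_-$ lie in $P_I\cap P_I^-=M_I$. Now \eqref{dc} shows that
\begin{equation}\label{class}
x-y\bmod Q_I^\vee\ \text{ is the class of the loop $c$ in }\pi_1(M_I)=\pi_1(P_I).
\end{equation}
This proves that $\Lambda$ is contained in the right side.

For the converse, fix $\kappa_0\in K$ with $g_0=q(\kappa_0)\in O$. Let $\gamma$ be a loop in $\psi^{-1}(O)$ whose $K$-component is contractible. As \eqref{stab} is connected, there is a loop $\delta$ in $\bB$ with $\psi(\gamma)=\delta\cdot g_0$. For any such $\delta$, the pair $(\kappa_0,\delta^{-1}\cdot\gamma)$ is a normalized loop in $\widetilde Z$. Its class in $\Lambda$ is that of $h(\gamma)$ minus that of $\delta$. We use this three times.

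(i) Take $\gamma$ constant and $\delta$ in the stabilizer of $g_0$. This gives $(w_{\Gamma_2}y,y)\in\Lambda$ for all $y\in X$.

(ii) Let $\alpha\in I$. By Lemma \ref{le-image}, a small disc $\zeta\mapsto x_{-\alpha}(\zeta)\dot s_\alpha\dot w_{\Gamma_2}$ lifts through the submersion $\psi$. Let $\gamma$ be the boundary of the lift, so that $h(\gamma)$ is contractible. For $\zeta\neq0$, a computation in $SL_2$ gives $x_{-\alpha}(\zeta)\dot s_\alpha\in N\alpha^\vee(-\zeta^{-1})N_-$, where $N_-$ is the unipotent radical of $B_-$. So $\delta$ can be chosen of class $(-\alpha^\vee,0)$, and $(\alpha^\vee,0)\in\Lambda$.

Since $w_{\Gamma_2}y-y\in Q_I^\vee$, (i) and (ii) show that $\Lambda$ contains every $(x,y)\in X\oplus X$ with $x-y\in Q_I^\vee$.

(iii) Regard any loop in $C$ as a loop in $\Y$, and deform it to a loop $\gamma$ in the dense Zariski open set $\psi^{-1}(O)$. Passing to $\delta^{-1}\cdot\gamma$ conjugates its $C$-component by a loop in $B$, which does not change the class in $\pi_1(P_I)$. By \eqref{class}, the map $(x,y)\mapsto x-y$ sends $\Lambda$ onto $X_{I,C}/Q_I^\vee$. This completes the proof.
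\end{proof}

\subsection{Proof of Theorem \ref{thC}}
By Proposition \ref{pr-lattice}, $\varpi(\Lambda)=X+\rho_+X_{I,C}$. Parts 1) and 2) now follow from \S\ref{ss-form2} and Lemmas \ref{le-conn} and \ref{le-period}.

For 3), write $b_j=(b_j^+,b_j^-)$. If $\Gamma_1=\emptyset$, then $\F$ is a point, and $b_0,b_n$ are determined by $d$. If $n\ge2$, the conditions on $u_1$ and $u_n$ say, in the notation of \S\ref{ss-proj}, that
\[
b_0^+=\pr_{p_0}(b_1^+),\qquad d_+^{-1}b_n^+=\pr_{p_0}(d_+^{-1}b_{n-1}^+).
\]
Then $b_0^-=\tau_*(b_0^+)$ and $d_-^{-1}b_n^-=\tau_*(d_+^{-1}b_n^+)$. So each point of $\wFF_n$ has exactly one preimage, given by a morphism on each piece. For $\wF_n$, the extra conditions say that $d_-=d_+$ and $b_0^-=\dots=b_{n-1}^-$. Again each point has exactly one preimage, given by a morphism on each piece. Lemmas \ref{le-maps} and \ref{le-partition} now apply. \qed

\section{The standard $r$-matrix and examples}

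\subsection{Proof of Theorem \ref{thD}}\label{ss-standard}
Here $\T=T$, $w_\tau=w_0$ and $\bB=B\times B_-$. In terms of flags, the $T$-leaves of \cite{LM2} are as follows.

The variety $R_w^\bu$ consists of the chains of type $\bu$ that start at $B$ and end in $B_-wB/B$. The last condition means $b_n\xrightarrow{w^{-1}w_0}w_0B$. The variety $R_w^{\bu,\bv}$ consists of the chains of type $(\bu,\bv)$ in $D/\bB$ that start at the base point and end in the $G_\dg$-orbit of $(w,e)\bB$. By Theorem \ref{thB}, these two varieties are the chain varieties of Theorem \ref{thA} for the two sequences \eqref{seqs}, and $\sigma$ is as stated. We have $\fs=\im(1+\sigma)$, so $(1-\sigma)x\equiv2x\bmod\fs$. Theorem \ref{thA}, 3) shows that $T_L$ is generated by $\be(\fs)$ and the $\be(\frac12\beta_j^\vee)$ with $j$ removable. This is 1).

The variety $R_C^{\bu,\bv}$ is the image of $Z_C^{\bu,\bv}$ in $\wFF_n$. The $T$-leaf of $\wF_n$ labelled by $(\bu,v)$ is the image of $Z_{\{e\}}^{\bu,(e,\dots,e,v)}$. Here $\fs=\im(u-v)$ and $\rho_+=\frac12$, so Theorem \ref{thC} gives 2).

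In all cases $T$ is transitive on the target of $\chi$. So $\chi$ becomes a holomorphic $T$-equivariant map $L\to T/T_L$, which is necessarily a surjective submersion. By 1) and 2), squaring defines a finite \'etale map $T/T_L\to T/\be(\fs)$. Up to a constant factor, its composite with $\chi$ is $h$ in case 1) and $h_+h_-$ in case 2), with $\kappa=\kappa'=e$. These are morphisms. A holomorphic lift of a morphism through a finite \'etale map is a morphism, so $\chi$ is one. Finally, a regular function is a Casimir exactly when it is constant on the fibres of $\chi$, and such a function descends along the smooth surjection $\chi$. \qed

\subsection{Examples}
In this subsection $s_i$ and $\alpha_i$ are numbered by the Dynkin diagram.

\begin{example}\label{ex-SL4}
Let $G=SL_4$ with the standard $r$-matrix, and consider the open Richardson varieties $L=R_e^{s_2s_1s_3s_2}$ and $L'=R_{s_2}^{s_2s_1s_3}$. Both have $\sigma=(13)(24)$. Both isotropy groups therefore have the identity component $\{{\rm diag}(a,a^{-1},a,a^{-1})\}$.

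For $L$ the first three positions are removable, and their coroots generate the coroot lattice. So $T_L$ contains all elements of order two in $T$, and has four components. For $L'$ take the word $(s_2,s_1,s_3,s_1,s_3,s_2,s_1,s_3)$. Its removable positions are $2,3,4,5$, with roots $\pm(\alpha_1+\alpha_2)$ and $\pm(\alpha_2+\alpha_3)$. So $T_{L'}=\{{\rm diag}(a,b,a,b):ab=\pm1\}$ has two components.
\end{example}

\begin{example}\label{ex-CG}
Let $G=SL_p$ with the Cremmer--Gervais triple $\tau(\alpha_i)=\alpha_{i+1}$, $1\le i\le p-2$. Then $\dim\T=1$, $w_\tau=s_1\cdots s_{p-1}$, $\rho_+=(1-w_\tau)^{-1}$ and $\rho_-=w_\tau\rho_+$. Hence
\[
\fs_\bu=\im(1-u_1\cdots u_k).
\]
For $p=3$, a word is $\tau$-full exactly when it contains both $s_1$ and $s_2$. Take $\bu=(s_2s_1,s_1s_2)$. By Theorems \ref{thA} and \ref{thB}, $Z_\bu$ is a surface in $SL_3/B$ on which the Poisson structure vanishes, and $\chi$ maps it bijectively onto $\h/Q_\Gamma^\vee\cong(\mathbb C^*)^2$. It contains uncountably many $\T$-leaves.
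\end{example}

\begin{thebibliography}{CGGS}

\bibitem[BD]{BD} A. Belavin and V. Drinfeld, {\it Triangle equations and simple Lie algebras}, Soviet Sci. Rev. Sect. C Math. Phys. Rev. {\bf 4} (1984), 93--165.

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, {\it Some theorems on actions of algebraic groups}, Ann. of Math. {\bf 98} (1973), 480--497.

\bibitem[CGGS]{CGGS} R. Casals, E. Gorsky, M. Gorsky and J. Simental, {\it Algebraic weaves and braid varieties}, arXiv:2012.06931.

\bibitem[E]{E} L. Escobar, {\it Brick manifolds and toric varieties of brick polytopes}, arXiv:1404.4671.

\bibitem[GY]{GY} K. Goodearl and M. Yakimov, {\it Poisson structures on affine spaces and flag varieties. II. General case}, arXiv:math/0509075.

\bibitem[KZ]{KZ} M. Kogan and A. Zelevinsky, {\it On symplectic leaves and integrable systems in standard complex semisimple Poisson--Lie groups}, Int. Math. Res. Not. (2002), no. 32, 1685--1702.

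\bibitem[LM1]{LM1} J.-H. Lu and V. Mouquin, {\it Mixed product Poisson structures associated to Poisson Lie groups and Lie bialgebras}, arXiv:1504.06843.

\bibitem[LM2]{LM2} J.-H. Lu and V. Mouquin, {\it On the $T$-leaves of some Poisson structures related to products of flag varieties}, arXiv:1511.02559.

\bibitem[LMY]{LMY} J.-H. Lu, V. Mouquin and S. Yu, {\it Configuration Poisson groupoids of flags}, arXiv:2109.03724.

\bibitem[LY1]{LY1} J.-H. Lu and M. Yakimov, {\it Group orbits and regular partitions of Poisson manifolds}, arXiv:math/0609732.

\bibitem[LY2]{LY2} J.-H. Lu and M. Yakimov, {\it Partitions of the wonderful group compactification}, arXiv:math/0606579.

\bibitem[M]{M} A. Mellit, {\it Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem[Y1]{Y1} M. Yakimov, {\it Symplectic leaves of complex reductive Poisson--Lie groups}, arXiv:math/0004102.

\bibitem[Y2]{Y2} M. Yakimov, {\it Strata of prime ideals of De Concini--Kac--Procesi algebras and Poisson geometry}, arXiv:1103.3451.

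\end{thebibliography}

\end{document}
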